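\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}

\numberwithin{definition}{section}
\numberwithin{lemma}{section}
\numberwithin{problem}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}
\numberwithin{theorem}{section}

\begin{document}
\title{Pairs of convex bodies with equivalent intersections of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full-dimensional intersections of a convex body $K$
with the translates of a convex body $L$ are all affinely equivalent
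if and only if $K$ and $L$ are direct sums of pairwise homothetic
simplices. The same holds for projective equivalence. This gives a
common extension of theorems of Rogers and Shephard, of Gruber, and of
Soltan.
\end{abstract}

\maketitle

\section{Introduction}
Rogers and Shephard \cite{rs} proved that a convex body
$K\subset\R^n$ is a simplex if and only if all $n$-dimensional
intersections $K\cap(x+K)$ are homothetic to $K$. Here a convex body
is a compact convex set with nonempty interior, and homotheties have
positive ratio.

This theorem has been extended in two directions. Gruber
\cite{gruber} replaced homothety by affine equivalence, and showed
that the property then characterizes the direct sums of simplices.
Soltan \cite{soltan1999} kept homothety but allowed two different
bodies: the $n$-dimensional intersections $K\cap(x+L)$ fall into at
most countably many homothety classes if and only if $K$ and $L$ are
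homothetic simplices. Unbounded sets are treated in
\cite{soltan2011,soltan2022}, and the subject is surveyed in
\cite{soltan2004,soltan2024}.

To our knowledge, the problem of making both extensions at once has
remained open.\footnote{We recall the question from Soltan's papers
\cite{soltan1999,soltan2004}, but have not been able to check its
original wording. Our proofs use no result of the papers discussed in
this introduction.} For convex bodies $K,L\subset\R^n$ write
\[
	C_x=K\cap(x+L),\qquad \Omega=\inte(K-L).
\]
The set $\Omega$ is open and convex, and $C_x$ is a convex body
exactly when $x\in\Omega$.

\begin{problem}\label{prob:main}
Characterize the pairs of convex bodies $K,L$ for which the bodies
$C_x$, $x\in\Omega$, are all affinely equivalent.
\end{problem}

The natural candidates are the following.

\begin{definition}
The bodies $K,L$ are \emph{matching sums of simplices} if there is a
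decomposition $\R^n=E_1\oplus\dots\oplus E_k$ with
\[
	K=S_1+\dots+S_k,\qquad L=T_1+\dots+T_k,
\]
where $S_i$ and $T_i$ are homothetic full-dimensional simplices in
$E_i$. The ratio of homothety may depend on $i$.
\end{definition}

We show that there are no other solutions, even if projective maps are
allowed. Two convex bodies are \emph{projectively equivalent} if one
is the image of the other under a projective transformation that sends
none of its points to infinity.

\begin{theorem}\label{thm:main}
For convex bodies $K,L\subset\R^n$, the following conditions on the
family $\{C_x:x\in\Omega\}$ are equivalent.
\begin{enumerate}
\item[(i)] Its members are all affinely equivalent.
\item[(ii)] Its members fall into at most countably many affine
classes.
\item[(iii)] Its members are all projectively equivalent.
\item[(iv)] Its members are polytopes with the same number of
vertices.
\item[(v)] It comes from matching sums of simplices $K,L$.
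\end{enumerate}
\end{theorem}

No regularity is assumed, and the intersections are not assumed to be
equivalent to $K$ or to $L$. Section \ref{sec:reduction} reduces
Theorem \ref{thm:main} to the next two theorems.

\begin{theorem}\label{thm:polytope}
If the bodies $C_x$, $x\in\Omega$, are all projectively equivalent,
then they are polytopes.
\end{theorem}

\begin{theorem}\label{thm:vertices}
If the bodies $C_x$, $x\in\Omega$, are polytopes with the same number
of vertices, then $K,L$ are matching sums of simplices.
\end{theorem}

Theorem \ref{thm:polytope}, proved in Section \ref{sec:polytope}, is
the main step. It has to be proved globally, since curved boundaries
do produce equivalent intersections locally. Indeed, for the unbounded
sets $K=\{(y,t):t\ge|y|^2\}$ and $L=-K$, all the full-dimensional
intersections are affine images of one parabolic lens. We show that if
$C_x$ is not a polytope, then some point of its boundary can be
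followed continuously over all of $\Omega$ while it stays on the
boundary of the same one of the two bodies. For bounded sets this
contradicts Brouwer's fixed point theorem. The method of
differentiating a family of equivalent bodies to obtain tangent vector
fields is known from work on Banach's isometric subspace problem; see
\cite{imn}.

Theorem \ref{thm:vertices} is proved in Section \ref{sec:vertices}.
For $L=K$, the face structure of the intersections was studied by
Schneider \cite{schneider1967,schneider1969} and Gruber
\cite{gruber1970}, and we claim no novelty for that case. In the last
step we expand the normals in a basis, show that the coefficients are
nonpositive, and compare supports. Bui \cite{bui} uses this device to
find the ``skeleton'' of a strongly monotypic polytope.

\begin{remark}
Condition (iii) cannot be weakened to finitely many projective
classes: the intersections of a trapezoid with its translates are
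triangles and quadrilaterals, and so form at most two classes. In
Condition (iv), vertices cannot be replaced by facets: every
three-dimensional intersection of two translates of a square pyramid
has five facets, since each of the five inequalities is needed for
boundedness.
\end{remark}

We also obtain a result for unbounded sets. Soltan \cite{soltan2022}
described the convex sets whose full-dimensional intersections with
their own translates fall into finitely many homothety classes. The
following theorem, proved in Section \ref{sec:unbounded}, shows that
allowing countably many classes adds no new examples.

\begin{theorem}\label{thm:unbounded}
Let $K\ne\R^n$ be a closed convex set with nonempty interior. The
$n$-dimensional intersections $K\cap(x+K)$ fall into at most countably
many homothety classes if and only if $K$ is a polyhedron whose facet
normals satisfy at most one nontrivial linear relation, up to scaling.
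In that case there are at most three classes.
\end{theorem}

\section{Reduction of Theorem \ref{thm:main} to Theorems
\ref{thm:polytope} and \ref{thm:vertices}}
\label{sec:reduction}
We first record how $C_x$ depends on $x$. Let $x\in\Omega$, and choose
the origin so that $C_x$ contains the ball of radius $\rho$ around it.
If $|e|<\rho$, then $\pm e\in(|e|/\rho)(x+L)$. By convexity,
\begin{equation}\label{eq:lipschitz}
	(1-|e|/\rho)\,C_x\subseteq C_{x+e}\subseteq(1+|e|/\rho)\,C_x.
\end{equation}
So $C_x$ is continuous in $x$, both in the Hausdorff metric and in the
Banach--Mazur distance.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (ii) and (iii). Suppose (ii) holds and fix
$x_0\in\Omega$. The Banach--Mazur distance from $C_x$ to $C_{x_0}$ is
a continuous function on the connected set $\Omega$ with countably
many values. It is therefore identically $1$, which gives (i).

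Projectively equivalent polytopes have the same number of vertices, so
(iii) implies (iv) by Theorem \ref{thm:polytope}. By Theorem
\ref{thm:vertices}, (iv) implies (v).

Finally, suppose (v) holds, and write $x=x_1+\dots+x_k$ with
$x_i\in E_i$. Then $C_x$ is the direct sum of the sets
$S_i\cap(x_i+T_i)$. For $x\in\Omega$ each of them is a simplex
homothetic to $S_i$. Hence $C_x$ is an affine image of $K$, and (i)
holds.
\end{proof}

\section{The main technique in proofs}
\label{sec:technique}
Suppose two convex sets share a supporting half-space with outer
normal $u$. If the second set is translated by $e$, then the tighter
of the two bounding hyperplanes is displaced by $\min(0,e\cdot u)$.
This function of $e$ has a kink along $u^\perp$, and kinks along
different hyperplanes cannot cancel.

\begin{lemma}\label{lem:kink}
If $u_1,\dots,u_m$ are nonzero and no two of them are linearly
dependent, then the functions $e\mapsto\min(0,e\cdot u_i)$ are
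linearly independent.
\end{lemma}
\begin{proof}
At a point of $u_i^\perp$ that lies on no other $u_j^\perp$, the
$i$-th function is the only one that is not differentiable.
\end{proof}

We apply this at \emph{regular} boundary points, that is, points with
a unique supporting hyperplane. The outer unit normal at such a point
$p$ is denoted by $\nu(p)$, and $h_D$ denotes the support function of
$D$. Regular points are dense in the boundary of a closed convex set
with nonempty interior \cite[Section 2.2]{schneider}.

\begin{lemma}\label{lem:regular}
A closed convex set $D\ne\R^n$ with nonempty interior is the
intersection of its supporting half-spaces at regular points. In
particular, if there are only finitely many normals at regular points,
then $D$ is a polyhedron.
\end{lemma}
\begin{proof}
Let $q\notin D$. The points where the segments from $q$ to $\inte D$
enter $D$ form a nonempty relatively open subset of $\partial D$. One
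of them is regular, and its supporting half-space excludes $q$.
\end{proof}

\section{Proof of Theorem \ref{thm:polytope}}
\label{sec:polytope}
Throughout this section the bodies $C_x$, $x\in\Omega$, are
projectively equivalent. We fix one of them and call it $C$. The four
propositions below are proved in Section \ref{sec:proofs}.

Let $G=\mathrm{PGL}(n+1,\R)$ act on the projective closure of $\R^n$.
We identify its Lie algebra $\mathfrak g$ with the space of vector
fields
\[
	V(p)=Ap+b-(a\cdot p)\,p,\qquad A\in\R^{n\times n},\quad
	a,b\in\R^n,
\]
and write $\exp(V)$ for the time-one map of $V$. The space
$\mathfrak g$ is finite-dimensional, contains the constant fields, and
is invariant under pull-back by elements of $G$.

The hypothesis does not say that the projective maps depend
continuously on $x$. The first proposition shows that they can be so
chosen.

\begin{proposition}\label{prop:motion}
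For each $x_0\in\Omega$ there are fields $V_x\in\mathfrak g$, defined
and continuous for $x$ near $x_0$, such that
\[
	C_x=\exp(V_x)\,C_{x_0},\qquad |V_x|=O(|x-x_0|).
\]
Moreover, there is a continuous map $x\mapsto g_x$ from $\Omega$ to
$G$ with $C_x=g_xC$.
\end{proposition}

\begin{definition}
A point $p\in\partial C_x$ is \emph{of type $K$} if
$p\in\partial K\cap\inte(x+L)$, and \emph{of type $L$} if
$p\in\inte K\cap\partial(x+L)$. In the remaining case
$p\in\partial K\cap\partial(x+L)$, it is \emph{shared}.
\end{definition}

\begin{proposition}\label{prop:velocity}
For every $x\in\Omega$ and $e\in\R^n$ there is $V\in\mathfrak g$ such
that, at every regular point $p$ of $C_x$,
\[
	V(p)\cdot\nu(p)=
	\begin{cases}
	0&\text{if $p$ is of type $K$,}\\
	e\cdot\nu(p)&\text{if $p$ is of type $L$,}\\
	\min(0,e\cdot\nu(p))&\text{if $p$ is shared.}
	\end{cases}
\]
\end{proposition}

\begin{proposition}\label{prop:shared}
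For every $x\in\Omega$, there are only finitely many normals at the
shared regular points of $C_x$.
\end{proposition}

The last proposition holds for any two convex bodies.

\begin{proposition}\label{prop:brouwer}
There is no continuous map $p\colon\Omega\to\R^n$ with
$p(x)\in\partial K\cap(x+L)$ for all $x$. Neither is there one with
$p(x)\in K\cap\partial(x+L)$ for all $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Suppose $C$ is not a polytope. By Lemma \ref{lem:regular}, it has an
infinite set $Z$ of regular points with pairwise distinct normals. To
each regular point $c$ of $C$ we associate the linear functional
\[
	\theta_c(V)=V(c)\cdot\nu(c)
\]
on $\mathfrak g$. Among all the infinite sets $Z$ as above, choose one
for which $\spn\{\theta_c:c\in Z\}$ has the least dimension. Then the
functionals of every infinite subset of $Z$ have this same span. Fix
$c_0\in Z$ and put
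\[
	p(x)=g_xc_0\in\partial C_x.
\]
We claim that $p(x)$ is never shared.

Fix $x$. Projective maps preserve supporting hyperplanes, so the
points of $g_xZ$ are regular points of $C_x$ with pairwise distinct
normals. If $U$ is the pull-back of $V\in\mathfrak g$ by $g_x$, then
$V(g_xc)\cdot\nu(g_xc)$ is a nonzero multiple of $\theta_c(U)$. The
choice of $Z$ therefore gives the following:
\begin{equation}\label{eq:rigid}
\begin{gathered}
\text{if $V\in\mathfrak g$ and $V\cdot\nu$ vanishes at infinitely many
points of $g_xZ$,}\\
\text{then $V\cdot\nu$ vanishes at $p(x)$.}
\end{gathered}
\end{equation}
Let $\nu_0$ be the normal of $C_x$ at $p(x)$. By Proposition
\ref{prop:shared}, only finitely many points of $g_xZ$ are shared, so
one of the following cases occurs.

\emph{Case 1}: Infinitely many points of $g_xZ$ are of type $K$. Take
$V$ from Proposition \ref{prop:velocity} with $e=-\nu_0$. By
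\eqref{eq:rigid}, $V(p(x))\cdot\nu_0=0$. At a shared point this value
would be $-1$.

\emph{Case 2}: Infinitely many points of $g_xZ$ are of type $L$. Take
$V$ from Proposition \ref{prop:velocity} with $e=\nu_0$, and apply
\eqref{eq:rigid} to $V-e\in\mathfrak g$. We get
$V(p(x))\cdot\nu_0=1$. At a shared point this value would be $0$.

This proves the claim. Hence $\Omega$ is the disjoint union of the two
sets
\[
	\{x:p(x)\in\inte(x+L)\}\quad\text{and}\quad
	\{x:p(x)\in\inte K\}.
\]
Both are open because $p$ is continuous. Since $\Omega$ is connected,
$p(x)$ is either always of type $K$ or always of type $L$. Both
possibilities contradict Proposition \ref{prop:brouwer}.
\end{proof}

\section{Proof of Theorem \ref{thm:vertices}}
\label{sec:vertices}
In this section the bodies $C_x$, $x\in\Omega$, are polytopes with the
same number of vertices. The three propositions below are proved in
Section \ref{sec:proofs}.

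\begin{proposition}\label{prop:fan}
The bodies $K$ and $L$ are polytopes, and $K$, $L$ and all the $C_x$
have the same normal fan.
\end{proposition}

Let $\Sigma$ be this fan and let $N$ be the common set of unit facet
normals. We call a subset of $N$ a \emph{vertex set} if it consists of
the normals on the rays of a maximal cone of $\Sigma$.

\begin{proposition}\label{prop:simple}
Every vertex set is a basis of $\R^n$.
\end{proposition}

\begin{proposition}\label{prop:signs}
If $I$ is a vertex set and $u\in N\setminus I$, then all the
coordinates of $u$ in the basis $I$ are nonpositive.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
Fix a vertex set $I=\{b_1,\dots,b_n\}$. By Proposition
\ref{prop:signs}, each $u\in N\setminus I$ can be written as
\[
	u=-\sum_{i\in J_u}c_{ui}b_i,\qquad c_{ui}>0,
\]
for a nonempty set $J_u\subseteq\{1,\dots,n\}$. We show that the sets
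$J_u$ partition $\{1,\dots,n\}$.

Fix $i$. The cone spanned by $I\setminus\{b_i\}$ is a facet of a
second maximal cone of $\Sigma$. Its vertex set is
$I'=(I\setminus\{b_i\})\cup\{u\}$, where $u$ has a negative $i$-th
coordinate. So $i\in J_u$. Suppose that also $i\in J_{u'}$ with
$u'\ne u$. Then $u'\notin I'$, and the coefficient of $u$ in the
expansion of $u'$ in the basis $I'$ is $c_{u'i}/c_{ui}>0$. This
contradicts Proposition \ref{prop:signs}.

Translate $K$ and $L$ so that their vertices with vertex set $I$ are
both at the origin. In the linear coordinates $y_i=-b_i\cdot p$, the
polytope $K$ is given by
\[
	y_i\ge0\quad(1\le i\le n),\qquad
	\sum_{i\in J_u}c_{ui}y_i\le h_K(u)\quad(u\in N\setminus I).
\]
The polytope $L$ is given by the same system with $h_L(u)$ in place of
$h_K(u)$. These right-hand sides are positive, since both polytopes
have interior points. As the sets $J_u$ form a partition, each
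polytope is a direct sum of simplices, one for each $J_u$.
Corresponding simplices are homothetic with ratio $h_L(u)/h_K(u)$.
\end{proof}

\section{Proof of Theorem \ref{thm:unbounded}}
\label{sec:unbounded}
We need a lemma on splitting a set of normals. A \emph{circuit} is a
minimal linearly dependent set.

\begin{lemma}\label{lem:split}
Let $E$ be a finite set of unit vectors whose linear relations form a
two-dimensional space. Then there is a vector $\xi$, orthogonal to no
member of $E$, such that both
\[
	A=\{u\in E:\xi\cdot u>0\}\quad\text{and}\quad
	B=\{u\in E:\xi\cdot u<0\}
\]
are linearly independent.
\end{lemma}
\begin{proof}
Suppose not. Then for every region of the arrangement
$\{u^\perp:u\in E\}$, one of $A,B$ contains a circuit. Passing to the
opposite region exchanges $A$ and $B$. Walking from a region to its
opposite, we find two equal or adjacent regions such that the set $A$
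of the first contains a circuit $\Gamma$ and the set $B$ of the second
contains a circuit $\Gamma'$.

At most one vector passes from $A$ to $B$ when a wall is crossed, so
$|\Gamma\cap\Gamma'|\le1$. Each of $\Gamma,\Gamma'$ consists of
distinct unit vectors in an open half-space, and so has at least three
elements. The two relations supported on $\Gamma$ and $\Gamma'$ are
thus independent, and they span all the relations on $E$. It follows
that
\[
	\spn\Gamma\cap\spn\Gamma'=\spn(\Gamma\cap\Gamma'),
\]
and that the support of every nonzero relation contains
$\Gamma\setminus\Gamma'$ or $\Gamma'\setminus\Gamma$.

The set $\Gamma\setminus\Gamma'$ contains two linearly independent
vectors. So there is a linear functional on $\spn\Gamma$ that takes
both signs on $\Gamma\setminus\Gamma'$ and is nonzero at every member
of $\Gamma$. Choose a functional on $\spn\Gamma'$ in the same way.
After multiplying it by a nonzero number, the two functionals agree on
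$\Gamma\cap\Gamma'$. Extend them to a single functional $\xi$, and
perturb it so that it is nonzero at every member of $E$. Now $\xi$
takes both signs on the support of every nonzero relation. Hence its
sets $A$ and $B$ are independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Let $N$ be the set of normals at the regular points of $K$. Suppose
$N$ satisfies two independent linear relations. Choose a finite set
$E\subseteq N$ whose relations form a two-dimensional space, with
basis $\lambda,\mu$. Take $\xi,A,B$ from Lemma \ref{lem:split}, and
for each $u\in E$ take a regular point $p_u$ with normal $u$.

A direction $z$ with $z\cdot u<0$ points from $p_u$ into $\inte K$.
Hence, for a small $t>0$ and all $x$ in a neighbourhood $W$ of $t\xi$,
we have $p_u-x\in\inte K$ for $u\in A$ and $p_u+x\in\inte K$ for
$u\in B$. For $x\in W$ the set $D_x=K\cap(x+K)$ is then
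$n$-dimensional. It contains $p_u$ for $u\in A$ and $p_u+x$ for
$u\in B$, so
\[
	h_{D_x}(u)=h_K(u)+\min(0,x\cdot u)\qquad(u\in E).
\]
Consider
\[
	F(D)=\Bigl(\sum_{u\in E}\lambda_uh_D(u),\
	\sum_{u\in E}\mu_uh_D(u)\Bigr)\in\R^2.
\]
A homothety applied to $D$ multiplies $F(D)$ by its ratio. On $W$ the
map $x\mapsto F(D_x)$ is affine, and its linear part is given by the
vectors $\sum_{u\in B}\lambda_uu$ and $\sum_{u\in B}\mu_uu$.

These two vectors are independent. Otherwise a nonzero combination of
$\lambda$ and $\mu$ would restrict to a relation on $B$, and hence
also on $A$, although both sets are independent. So the values
$F(D_x)$ fill an open subset of $\R^2$. Countably many rays from the
origin cannot cover such a set, and there are uncountably many
homothety classes.

Thus, if there are only countably many classes, then $N$ satisfies at
most one relation up to scaling. In particular $N$ is finite, and $K$
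is a polyhedron with facet normals $N$ by Lemma \ref{lem:regular}.

Conversely, let $K$ be such a polyhedron. Every $K\cap(x+K)$ has the
form $\{p:u\cdot p\le\alpha_u,\ u\in N\}$. Modulo the vectors
$(u\cdot z)_{u\in N}$, which correspond to translations, the vector
$\alpha$ lies in a space of dimension at most one. Modulo positive
scaling there remain at most three possibilities.
\end{proof}

\section{Proofs of Propositions}
\label{sec:proofs}
Here we prove the propositions of Sections \ref{sec:polytope} and
\ref{sec:vertices}, each under the hypothesis of its own section.

\begin{proof}[Proof of Proposition \ref{prop:motion}]
Put $D=C_{x_0}$. Its stabilizer $H$ is a closed subgroup of $G$. Let
$\mathfrak h$ be the Lie algebra of $H$, let $\mathfrak m$ be a linear
complement of $\mathfrak h$ in $\mathfrak g$, and put
$r=\dim\mathfrak m=\dim G/H$.

For a convex body $D'$, a smooth function $\varphi$ and
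$V\in\mathfrak g$, the change of variables formula gives
\begin{equation}\label{eq:variation}
	\frac{d}{dt}\Big|_{t=0}\int_{\exp(tV)D'}\varphi
	=\int_{D'}\dive(\varphi V).
\end{equation}
Suppose $\int_D\dive(\varphi V)=0$ for all $\varphi$. Apply this to
the functions $(\varphi\circ\exp(tV))\,J_t$, where $J_t$ is the
Jacobian determinant of $\exp(tV)$; they are smooth near $D$ for small
$t$. It shows that $\int_{\exp(tV)D}\varphi$ is constant for small
$t$. Hence $\exp(tV)D=D$ for small $t$, that is, $V\in\mathfrak h$.

We can therefore choose smooth functions $\varphi_1,\dots,\varphi_r$
such that, with the notation
\[
	\Phi(D')=\Bigl(\int_{D'}\varphi_j\Bigr)_{j=1}^r,\qquad
	\Lambda_{D'}(V)=\Bigl(\int_{D'}\dive(\varphi_jV)\Bigr)_{j=1}^r,
\]
the linear map $\Lambda_D\colon\mathfrak m\to\R^r$ is bijective.

For $V\in\mathfrak m$ near $0$ and $x$ near $x_0$, let
$\Psi(V,x)=\Phi(\exp(-V)C_x)$. After a change of variables, this is
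the integral over $C_x$ of a smooth function of $V$ and of the
variable of integration. By \eqref{eq:lipschitz}, the maps $\Psi$ and
$\partial_V\Psi$ are continuous, and
$\Psi(0,x)-\Psi(0,x_0)=O(|x-x_0|)$. Also
$\partial_V\Psi(0,x_0)=-\Lambda_D$. The implicit function theorem with
a continuous parameter gives a continuous map
$x\mapsto V_x\in\mathfrak m$, on a ball around $x_0$, with
\[
	V_{x_0}=0,\qquad\Psi(V_x,x)=\Phi(D).
\]
Since $\partial_V\Psi$ stays close to the invertible map $-\Lambda_D$,
\[
	|V_x|=O\bigl(|\Psi(V_x,x)-\Psi(0,x)|\bigr)=O(|x-x_0|).
\]

It remains to see that the body $D_x=\exp(-V_x)C_x$ equals $D$. It
depends continuously on $x$. So, after shrinking the ball, it belongs
to the set
\[
	\mathcal S=\{D'\subset\R^n:\ D'=gD\text{ for some }g\in G,\
	\Phi(D')=\Phi(D),\ \Lambda_{D'}|_{\mathfrak m}
	\text{ is bijective}\}.
\]
This set is countable. Indeed, $gH\mapsto\Phi(gD)$ is a smooth map to
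$\R^r$, defined on an open subset of the $r$-dimensional manifold
$G/H$. By \eqref{eq:variation}, its differential is surjective at each
coset that corresponds to a member of $\mathcal S$. These cosets are
thus isolated points of one fibre, and there are countably many of
them because $G/H$ is second countable. A continuous map from a ball
to a countable metric space is constant. Therefore $D_x=D$, which
proves the first assertion.

For the second, let $H_C$ be the stabilizer of $C$, and let
$f(x)\in G/H_C$ be the coset of the maps that take $C$ to $C_x$. Near
any $x_0$ we have $f(x)=\exp(V_x)f(x_0)$, so $f$ is continuous. The
projection $G\to G/H_C$ is a locally trivial fibre bundle, and its
pull-back to the contractible space $\Omega$ is trivial
\cite[Sections 7 and 11]{steenrod}. Hence $f$ lifts to a continuous
map $x\mapsto g_x\in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:velocity}]
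Apply Proposition \ref{prop:motion} with $x$ as the base point. The
fields $V_{x+te}/t$ are bounded as $t\downarrow0$, so they converge to
some $V\in\mathfrak g$ along a sequence $t_j\downarrow0$. For every
$p\in\partial C_x$,
\[
	p_j=\exp(V_{x+t_je})\,p=p+t_jV(p)+o(t_j)
\]
is a boundary point of $C_{x+t_je}$.

For a convex body $D$, let
$s_D(q)=\max_{|u|=1}(q\cdot u-h_D(u))$ be the signed distance from $q$
to its boundary. This convex function is differentiable at each
regular boundary point, and its gradient there is the outer unit
normal. The condition $p_j\in\partial C_{x+t_je}$ reads
\begin{equation}\label{eq:max}
	\max\bigl(s_K(p_j),\ s_{x+L}(p_j-t_je)\bigr)=0.
\end{equation}

Let $p$ be a regular point of $C_x$, with normal $\nu$. If $p$ is on
the boundary of $K$ or of $x+L$, then it is a regular point of that
body with the same normal, since that body contains $C_x$.

If $p$ is of type $K$, the second entry in \eqref{eq:max} is negative
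for large $j$. So the first one vanishes, and $V(p)\cdot\nu=0$. If $p$
is of type $L$, we obtain $(V(p)-e)\cdot\nu=0$ in the same way. If $p$
is shared, dividing \eqref{eq:max} by $t_j$ and passing to the limit
gives
\[
	\max\bigl(V(p)\cdot\nu,\ (V(p)-e)\cdot\nu\bigr)=0.
\]
This means that $V(p)\cdot\nu=\min(0,e\cdot\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shared}]
Otherwise there are shared regular points $p_1,\dots,p_m$, with
$m>\dim\mathfrak g$, no two of whose normals $\nu_1,\dots,\nu_m$ are
linearly dependent. The functionals $V\mapsto V(p_i)\cdot\nu_i$ on
$\mathfrak g$ satisfy a nontrivial relation, say with coefficients
$\lambda_i$. By Proposition \ref{prop:velocity},
$\sum_i\lambda_i\min(0,e\cdot\nu_i)=0$ for every $e$. This contradicts
Lemma \ref{lem:kink}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:brouwer}]
Suppose $p$ is a map of the first kind. Translate the bodies so that
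both contain the origin in their interiors, and let $\|\cdot\|_K$ and
$\|\cdot\|_L$ be their gauge functions. Define a continuous map
$q\colon K\to L$ by
\[
	q(y)=\frac{\|y\|_K}{\|y\|_L}\,y\quad(y\ne0),\qquad q(0)=0.
\]
We have $-q(y)\in\inte K-L\subseteq\Omega$. So $y\mapsto p(-q(y))$ is
a continuous map from $K$ to $\partial K\subset K$. By Brouwer's
theorem it has a fixed point $y$, and $y\in\partial K$. The condition
$p(x)\in x+L$ gives $y+q(y)\in L$. But
\[
	\|y+q(y)\|_L=\|y\|_L+\|y\|_K>1,
\]
a contradiction.

If $p$ is of the second kind, then $x\mapsto p(-x)+x$ is a map of the
first kind for the pair $L,K$.
\end{proof}

The remaining proofs use the following observation about polytopes
$K,L$.

\begin{lemma}\label{lem:placing}
Let $v\in K$ and $w\in L$. Let $M$ consist of the normals of the
facets of $K$ containing $v$ and of the facets of $L$ containing $w$.
If there is $z$ with $z\cdot u<0$ for all $u\in M$, then
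$v-w\in\Omega$, and the normal cone of $C_{v-w}$ at $v$ is the
positive hull of $M$.
\end{lemma}
\begin{proof}
Near $v$, the set $C_{v-w}$ is given by the inequalities
$u\cdot(p-v)\le0$ for $u\in M$. It contains $v+tz$ in its interior for
small $t>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fan}]
Every point of $K$ lies in $\inte(x+L)$ for some $x\in\Omega$. By
compactness, $K$ is a union of finitely many polytopes $C_x$. Being
convex, it is a polytope. The same argument applies to $L$.

The facet normals of $C_x$ are among those of $K$ and $L$, so only
finitely many normal fans occur. Suppose $x_j\to x_0\in\Omega$ and all
the $C_{x_j}$ have the same normal fan $\Sigma'$. By
\eqref{eq:lipschitz}, the support function of $C_{x_0}$ is the limit
of their support functions, and so it is linear on each maximal cone
of $\Sigma'$. Thus $\Sigma'$ refines the normal fan of $C_{x_0}$.
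These two complete fans have the same number of maximal cones, so they
are equal. The normal fan of $C_x$ is therefore locally constant, and
hence equal to one fan $\Sigma$ on all of $\Omega$.

Apply Lemma \ref{lem:placing} to a vertex $v$ of $K$ and an interior
point $w$ of $L$. It shows that the normal cone of $K$ at $v$ is a
maximal cone of $\Sigma$. These normal cones cover $\R^n$, so the
normal fan of $K$ is $\Sigma$. Exchanging the roles of $v$ and $w$
gives the same for $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Let $I$ be a vertex set, and let $v\in K$ and $w\in L$ be the
corresponding vertices. By Lemma \ref{lem:placing}, $x=v-w\in\Omega$.
For small $e$, the polytope $C_{x+e}$ has the normal fan $\Sigma$. Its
facet with normal $u\in I$ lies in the hyperplane
\[
	u\cdot(p-v)=\min(0,e\cdot u),
\]
and these facets have a common vertex. So every relation
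$\sum_{u\in I}\lambda_uu=0$ gives
\[
	\sum_{u\in I}\lambda_u\min(0,e\cdot u)=0
\]
for small $e$, and then for all $e$ by homogeneity. No two members of
$I$ are linearly dependent, as they lie on distinct rays of a pointed
cone. By Lemma \ref{lem:kink}, all the $\lambda_u$ vanish. Since $I$
spans $\R^n$, it is a basis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
Let $I=\{b_1,\dots,b_n\}$, and suppose the $i$-th coordinate of $u$ is
positive. Define $z$ by $z\cdot b_i=-1$ and $z\cdot b_j=-\varepsilon$
for $j\ne i$. For small $\varepsilon>0$, the vector $z$ has negative
scalar product with every member of $I\cup\{u\}$.

Apply Lemma \ref{lem:placing} to the vertex of $K$ with vertex set $I$
and a relative interior point of the facet of $L$ with normal $u$. It
shows that the positive hull of $I\cup\{u\}$ is a cone of $\Sigma$.
This cone contains the maximal cone spanned by $I$, so the two are
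equal. But $u$ spans a ray of $\Sigma$ that is not a ray of that
maximal cone, and so $u$ does not lie in it. This is a contradiction.
\end{proof}

\end{document}
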